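\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Lutheorem}{Lu's first pinching theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Polynomials, flat minimal tori and Lu's conjecture]
{Polynomials, flat minimal tori and Lu's second-gap conjecture}
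\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhao disproved Lu's second-gap conjecture by showing that, in each odd
codimension $q\ge3$, the constant values of $S+\lambda_2$ on closed linearly
full embedded flat minimal tori are dense in $(2,3)$. We give a simpler,
self-contained proof. The frequencies are taken to be consecutive powers of one
complex number, and the weights to be the coefficients of one polynomial. For
each rational $r\in(0,1)$ this gives a torus with
\[
    S+\lambda_2\equiv3-(1-r^2)\bigl(1-r^2/2\bigr)^{(q-3)/2},
\]
and density follows with no case distinction, perturbation or estimate. The same
construction shows that every number in $(2,3)$ is attained when $q\ge5$ is odd.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed minimal submanifold $M^n$ of the unit sphere $\Sph^{n+q}$, with
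second fundamental form $h$ and shape operators $S_1,\ldots,S_q$ relative to an
orthonormal normal frame. The Gram matrix
\[
    \mathcal A=\bigl(\Tr(S_\alpha S_\beta)\bigr)_{1\le\alpha,\beta\le q}
\]
is called Lu's fundamental matrix. Its eigenvalues
$\lambda_1\ge\cdots\ge\lambda_q\ge0$ do not depend on the frame, and their sum is
$S=|h|^2$. For hypersurfaces one sets $\lambda_2=0$. We call $M$ linearly full if
it spans $\R^{n+q+1}$.

Interest in $S+\lambda_2$ comes from the following sharpening of the pinching
theorem of Simons \cite{Simons}.

\begin{Lutheorem}[\cite{Lu}]
A closed minimal submanifold $M^n$ of $\Sph^{n+q}$ with $S+\lambda_2\le n$
everywhere is totally geodesic, a Clifford hypersurface of a great sphere, or a
Veronese surface.
\end{Lutheorem}

In the same paper Lu predicted a further gap above $n$.

\begin{conjecture}[Lu's second-gap conjecture]
\label{conj:Lu}
For all $n$ and $q$ there is $\varepsilon(n,q)>0$ such that no closed minimal
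submanifold $M^n$ of $\Sph^{n+q}$ has $S+\lambda_2$ equal to a constant in
$(n,n+\varepsilon(n,q)]$.
\end{conjecture}

For $q=1$ this is a theorem of Peng--Terng \cite{PengTerng}. Ding--Ge--Li--Yang
\cite{DGLY} verified it for minimal $2$-spheres, and Ge--Li--Zhang \cite{GLZ} for
closed minimal surfaces in $\Sph^4$. Li--Zhao \cite{LZ} showed that it fails for
surfaces whenever $q\ge3$. Afterwards Ding--Li--Yang--Zhang \cite{DLYZ} proved
that in dimension $n\ge3$ it holds exactly when $q\le n$.

The purpose of this paper is to give a simpler proof of the main theorem of
Li--Zhao.

\begin{theorem}[{Li--Zhao \cite[Theorem~1.3]{LZ}}]
\label{thm:main}
For each odd $q\ge3$, the constant values taken by $S+\lambda_2$ on closed
linearly full embedded flat minimal tori in $\Sph^{2+q}$ are dense in $(2,3)$. In
particular, they do not form a discrete set.
\end{theorem}

We read it off from a single formula, valid in all these codimensions.

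\begin{theorem}[Explicit odd-codimensional family]
\label{thm:family}
Let $q=2m-3$ with $m\ge3$. For every rational $r\in(0,1)$ there is a closed
linearly full embedded flat minimal torus in $\Sph^{2+q}$ with $S\equiv2$ and
\begin{equation}
\label{eq:value}
    S+\lambda_2\equiv f_m(r):=3-(1-r^2)\left(1-\frac{r^2}{2}\right)^{m-3}.
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.5]{LZ}}]
\label{cor:nogap}
For $n=2$ and any $q\ge3$, Conjecture~\ref{conj:Lu} fails among embedded flat
tori. When $q$ is odd, it fails among the linearly full ones.
\end{corollary}

Like those of \cite{LZ}, our tori belong to the class of flat minimal surfaces
described by Kenmotsu \cite{Kenmotsu} and Bryant \cite{Bryant}:
\begin{equation}
\label{eq:classical}
    x\longmapsto\bigl(\sqrt{w_k}\,e^{i\sqrt2\ip{u_k}{x}}\bigr)_{k=0}^{m-1},
    \qquad
    w_k>0,\quad \sum_k w_k=1,\quad \sum_k w_ku_k^2=0,
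\end{equation}
where the frequency directions $u_k$ are unit vectors in $\R^2=\C$. Li and Zhao
found that $S+\lambda_2=3-|R|$ for such a map, with $R=\sum_kw_ku_k^4$, and they
obtained embeddings by dividing by all periods
\cite[Lemma~3.3 and Proposition~3.2]{LZ}. We keep these two ideas and prove what
we need of them.

The problem is then to find $m$ directions, lying in one lattice and distinct up
to sign, together with weights as in \eqref{eq:classical}, so that $|R|$ is near
a given number. The proof in \cite{LZ}, which is the only earlier one known to
us, treats even and odd $m$ separately. It starts from a configuration of four or
three rational points of the circle, adds further orthogonal pairs with small
weights while avoiding coincidences, and estimates the resulting change in $R$.

Our simplification is the choice $u_k=\omega^k$, where $\omega+\omega^{-1}=r$.
The rationality of $r$ takes care of both requirements on the directions.
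Moreover, if $P(z)=\sum_kw_kz^k$, the three sums above become
\[
    \sum_kw_k=P(1),\qquad \sum_kw_ku_k^2=P(\omega^2),\qquad R=P(\omega^4).
\]
Multiplying $P$ by $(1+z)/2$ therefore preserves all the conditions in
\eqref{eq:classical}, raises the codimension by two, and multiplies $R$ by a
known factor. Thus one quadratic polynomial produces the examples in every odd
codimension. For $m=3$ they are congruent to the tori of \cite[Theorem~3.4]{LZ}.

Varying the linear factor gives a stronger conclusion than density.

\begin{theorem}
\label{thm:all}
If $q\ge5$ is odd, then every $c\in(2,3)$ is the constant value of $S+\lambda_2$
on some closed linearly full embedded flat minimal torus in $\Sph^{2+q}$.
\end{theorem}

\section{Preliminaries}

We identify $\C^m$ with $\R^{2m}$, and $\ip{\cdot}{\cdot}$ always denotes the
real inner product.

\subsection{Lu's fundamental matrix in dimension two}

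At a point of a minimal surface in $\Sph^{2+q}$, $q\ge2$, choose orthonormal
tangent and normal frames. Let $B$ be the $q\times2$ matrix whose columns are the
normal vectors $h_{11}$ and $h_{12}$. Since $h_{22}=-h_{11}$, we have
$\Tr(S_\alpha S_\beta)=2h_{11}^\alpha h_{11}^\beta+2h_{12}^\alpha h_{12}^\beta$,
that is, $\mathcal A=2BB^T$. This matrix has the same nonzero eigenvalues as
$2B^TB$, counted with multiplicity. Hence $S=\lambda_1+\lambda_2$, and
\begin{equation}
\label{eq:gram}
    \lambda_1,\lambda_2
    \text{ are the eigenvalues of twice the Gram matrix of }h_{11},h_{12}.
\end{equation}

\subsection{A matrix attached to a polynomial}

For a real polynomial $P(z)=\sum_kw_kz^k$ and $\varphi\in\R$, the double-angle
formulas give
\begin{equation}
\label{eq:G}
\begin{aligned}
    G(\varphi)&:=2\sum_kw_k
    \begin{pmatrix}
    \cos^2k\varphi&\cos k\varphi\sin k\varphi\\
    \cos k\varphi\sin k\varphi&\sin^2k\varphi
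    \end{pmatrix}\\
    &\phantom{:}=P(1)I_2+
    \begin{pmatrix}
    \re P(e^{2i\varphi})&\im P(e^{2i\varphi})\\
    \im P(e^{2i\varphi})&-\re P(e^{2i\varphi})
    \end{pmatrix}.
\end{aligned}
\end{equation}
The eigenvalues of $G(\varphi)$ are therefore $P(1)\pm|P(e^{2i\varphi})|$.

\section{Flat tori from polynomials}

Fix an integer $m\ge3$ and a rational number $r\in(0,1)$, and put
\[
    q=2m-3,\qquad \theta=\arccos\frac r2,\qquad \omega=e^{i\theta}.
\]
Then $\omega$ is not real and $\omega+\omega^{-1}=r$.

\subsection{The torus of an admissible polynomial}

Call $P(z)=\sum_{k=0}^{m-1}w_kz^k$ \emph{admissible} if
\[
    w_0,\ldots,w_{m-1}>0,\qquad P(1)=1,\qquad P(\omega^2)=0.
\]
For such a polynomial define $F=(F_0,\ldots,F_{m-1}):\R^2\to\C^m$ by
\[
    F_k(x)=\sqrt{w_k}\,e^{i\sqrt2\ip{\omega^k}{x}},
    \qquad\text{where}\quad
    \ip{\omega^k}{x}=x_1\cos k\theta+x_2\sin k\theta.
\]

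\begin{lemma}
\label{lem:local}
The map $F$ is an isometric minimal immersion of the Euclidean plane into
$\Sph^{2m-1}=\Sph^{2+q}$, with $S\equiv2$ and
$S+\lambda_2\equiv3-|P(\omega^4)|$.
\end{lemma}

\begin{proof}
We have $|F|^2=P(1)=1$. The vectors
\[
    \partial_1F=i\sqrt2\,(F_k\cos k\theta)_k,
    \qquad
    \partial_2F=i\sqrt2\,(F_k\sin k\theta)_k
\]
have Gram matrix $G(\theta)$, which equals $I_2$ by \eqref{eq:G} because
$P(\omega^2)=0$. So $F$ is an isometric immersion into the unit sphere. Its second
fundamental form there is $h_{jl}=\partial_j\partial_lF+\delta_{jl}F$ by the Gauss
formula, so
\[
    h_{11}=-h_{22}=-(F_k\cos2k\theta)_k,
    \qquad
    h_{12}=-(F_k\sin2k\theta)_k.
\]
In particular $F$ is minimal, and twice the Gram matrix of $h_{11},h_{12}$ is
$G(2\theta)$. By \eqref{eq:gram} and \eqref{eq:G},
$\lambda_1=1+|P(\omega^4)|$ and $\lambda_2=1-|P(\omega^4)|$. Since
$S=\lambda_1+\lambda_2$, the lemma follows.
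\end{proof}

\begin{proposition}
\label{prop:global}
The image of $F$ is a closed embedded torus, and it is linearly full.
\end{proposition}

\begin{proof}
As all $w_k$ are positive, $F(x)=F(y)$ holds exactly when $x-y$ lies in the group
\[
    \Lambda=\{x\in\R^2:\sqrt2\ip{\omega^k}{x}\in2\pi\Z
    \text{ for }0\le k\le m-1\}.
\]
The conditions with $k=0,1$ alone define a rank-two lattice $\Lambda_0$, because
$1,\omega$ is a real basis of $\C$. The relation $\omega^2=r\omega-1$ shows by
induction that $\omega^k\in\Q+\Q\omega$ for all $k\ge0$. Choose an integer
$N\ge1$ with $N\omega^k\in\Z+\Z\omega$ for $0\le k\le m-1$. Then
$N\Lambda_0\subset\Lambda\subset\Lambda_0$, so $\Lambda$ is also a rank-two
lattice. Thus $F$ induces an injective immersion of the compact torus
$\R^2/\Lambda$, which is an embedding.

Next, $\omega$ is not a root of unity. Otherwise the rational number
$r=\omega+\omega^{-1}$ would be an algebraic integer, hence an integer, contrary
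to $0<r<1$. Therefore the $2m$ numbers $\pm\omega^k$, $0\le k\le m-1$, are
distinct. The functions $F_k$ and $\overline{F_k}$ are then nonzero multiples of
$2m$ distinct characters of $\R^2/\Lambda$, and so are linearly independent. The
same follows for the real coordinates $\re F_k$ and $\im F_k$, which means that
the image spans $\R^{2m}$.
\end{proof}

\subsection{The explicit family and density}

It remains to write down an admissible polynomial.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:family}}]
Put $t=2-r^2\in(1,2)$. Squaring $\omega+\omega^{-1}=r$ twice gives
\begin{equation}
\label{eq:squares}
    \omega^2+\omega^{-2}=-t,
    \qquad
    \omega^4+\omega^{-4}=t^2-2.
\end{equation}
Let
\begin{equation}
\label{eq:P}
    P(z)=\frac{z^2+tz+1}{t+2}\left(\frac{1+z}{2}\right)^{m-3}.
\end{equation}
All $m$ coefficients of $P$ are positive, and $P(1)=1$. The first identity in
\eqref{eq:squares} says that the quadratic factor vanishes at $\omega^2$. Hence
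$P$ is admissible. Using $|\omega|=1$, \eqref{eq:squares} and
$t^2+t-2=(t-1)(t+2)$, we get
\begin{equation}
\label{eq:R}
    |P(\omega^4)|
    =\frac{|\omega^4+t+\omega^{-4}|}{t+2}
      \left|\frac{\omega^2+\omega^{-2}}{2}\right|^{m-3}
    =(t-1)\left(\frac t2\right)^{m-3}.
\end{equation}
Here $t-1=1-r^2$ and $t/2=1-r^2/2$. The theorem now follows from
Lemma~\ref{lem:local} and Proposition~\ref{prop:global}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $q=2m-3$. The function $f_m$ in \eqref{eq:value} is continuous and strictly
increasing on $[0,1]$, with $f_m(0)=2$ and $f_m(1)=3$. It therefore maps
$\Q\cap(0,1)$ onto a dense subset of $(2,3)$. By Theorem~\ref{thm:family}, every
number in this subset is attained.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:nogap}}]
For odd $q$, let $r\to0$ in Theorem~\ref{thm:family}. For even $q$, do the same
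in a great sphere $\Sph^5\subset\Sph^{2+q}$. The extra normal directions only add
zero rows and columns to $\mathcal A$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:all}}]
Now $m\ge4$, so $f_m(\rho)>2+\rho^2$ for all $\rho\in(0,1)$. By continuity, a
rational $r$ slightly smaller than $\sqrt{c-2}$ satisfies
\[
    2+r^2<c<f_m(r).
\]
For this $r$, let $P_s$ be obtained from \eqref{eq:P} by replacing $(1+z)/2$ with
$1-s+sz$. It is admissible for every real $s\in(0,1)$. By the computation in
\eqref{eq:R}, the continuous function $s\mapsto3-|P_s(\omega^4)|$ equals $2+r^2$
at $s=0$ and $f_m(r)$ at $s=1/2$. Hence it equals $c$ for some $s\in(0,1/2)$.
Apply Lemma~\ref{lem:local} and Proposition~\ref{prop:global} to that $P_s$.
\end{proof}

\section{Concluding remarks}

The proofs above do not depend on the following two remarks.

\begin{remark}
Theorem~\ref{thm:all} does not extend to $q=3$. By the classification of Kenmotsu
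and Bryant \cite{Kenmotsu,Bryant}, every linearly full isometric minimal
immersion of the Euclidean plane into $\Sph^5$ is congruent to a map
\eqref{eq:classical} with $m=3$ and $u_0^2,u_1^2,u_2^2$ distinct. If it descends
to a torus, the $u_k$ lie in a lattice, so $u_2=au_0+bu_1$ with nonzero
$a,b\in\Q$. The equation $1=a^2+b^2+2ab\ip{u_0}{u_1}$ shows that $(a,b)$
determines the three directions up to an orthogonal map. These in turn determine
the weights, as the barycentric coordinates of $0$ in the triangle with vertices
$u_k^2$. Thus only countably many values of $S+\lambda_2$ occur.
\end{remark}

\begin{remark}
The algebraic devices used here are classical in other settings. The argument
that $\omega$ is not a root of unity is the usual proof of Niven's theorem on
rational cosines \cite{Niven}. Describing weights attached to equally spaced
phases through the zeros of a polynomial is Schelkunoff's method for antenna
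arrays \cite{Schelkunoff}. The multiplier $(1+z)^k$ is familiar from P\'olya's
theorem on positivity of coefficients \cite{Polya}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bryant}
R.~L. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$},
Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem{DGLY}
W.~R. Ding, J.~Q. Ge, F.~G. Li and X.~Z. Yang,
\emph{Lu's conjecture for minimal surfaces}, arXiv:2601.07194, 2026.

\bibitem{DLYZ}
W.~R. Ding, F.~G. Li, X.~Z. Yang and Y.~H. Zhang,
\emph{A solution to Lu's second gap conjecture}, arXiv:2609.33552, 2026.

\bibitem{GLZ}
J.~Q. Ge, F.~G. Li and Y.~H. Zhang,
\emph{Lu's conjecture for minimal surfaces in codimension two},
arXiv:2607.21336, 2026.

\bibitem{Kenmotsu}
K. Kenmotsu, \emph{On minimal immersions of $R^2$ into $S^N$},
J. Math. Soc. Japan \textbf{28} (1976), 182--191.

\bibitem{LZ}
F.~G. Li and Y.~H. Zhao,
\emph{Flat minimal tori and Lu's second-gap conjecture}, arXiv:2606.30432, 2026.

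\bibitem{Lu}
Z.~Q. Lu, \emph{Normal scalar curvature conjecture and its applications},
J. Funct. Anal. \textbf{261} (2011), 1284--1308.

\bibitem{Niven}
I. Niven, \emph{Irrational Numbers}, Carus Math. Monogr. 11,
Math. Assoc. America, 1956.

\bibitem{PengTerng}
C.~K. Peng and C.~L. Terng,
\emph{Minimal hypersurfaces of spheres with constant scalar curvature},
Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103,
Princeton Univ. Press, 1983, 177--198.

\bibitem{Polya}
G. P\'olya, \emph{\"Uber positive Darstellung von Polynomen},
Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem{Schelkunoff}
S.~A. Schelkunoff, \emph{A mathematical theory of linear arrays},
Bell System Tech. J. \textbf{22} (1943), 80--107.

\bibitem{Simons}
J. Simons, \emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. (2) \textbf{88} (1968), 62--105.

\end{thebibliography}

\end{document}
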